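\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\op}{Op}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\pa{\partial}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\ep{\varepsilon}
\def\td{\tilde d}
\def\fm{\mathfrak m}
\def\Rc{\mathcal R}
\def\ps{p_{\rm sub}}

\begin{document}

\title[Optimal loss for effectively hyperbolic operators]{The optimal loss of derivatives for effectively hyperbolic operators with triple characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider effectively hyperbolic operators of any order, with triple characteristics allowed on the initial plane. Let $\kappa$ be the largest ratio of the modulus of the imaginary part of the subprincipal symbol to the positive eigenvalue of the fundamental matrix. We prove that the local Cauchy problem loses at most $\frac16+\max(\frac12,\kappa)+\ep$ derivatives, and that this bound cannot be lowered for any value of $\kappa$. The term $\frac16$ disappears when the characteristics are at most double. For the class studied by Bernardi, Bove and Petkov we obtain a smaller bound, also optimal, which answers a question of these authors.
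\end{abstract}

\subjclass[2020]{Primary 35L30, Secondary 35L25}
\keywords{Cauchy problem, effective hyperbolicity, triple characteristics, loss of derivatives}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and main results}

Let
$$P=D_t^m+\sum_{j<m,\ j+|\alpha|\le m}a_{j\alpha}(t,x)D_x^\alpha D_t^j,\qquad D=-i\pa,$$
have $C^\infty$ coefficients near $(0,x_0)\in\R^{1+n}$. We write $p$ for its principal symbol, $p_{m-1}$ for the next homogeneous part of its symbol, and
$$\ps=p_{m-1}+\frac i2\Bigl(\pa_t\pa_\tau p+\sum_j\pa_{x_j}\pa_{\xi_j}p\Bigr).$$
A zero of $p$ where $dp=0$ is called critical. The fundamental matrix $F_p$ at such a point is the differential of the Hamilton field $H_p$. Our hypotheses are the following.

\medskip
$(A_0)$ The roots $\tau$ of $p$ are real for $(t,x)$ near $(0,x_0)$, $t\ge0$, $\xi\in\R^n$.

$(A_1)$ At each critical point $\zeta=(0,x_0,\tau,\xi)$, $\xi\neq0$, the matrix $F_p$ has a pair of real eigenvalues $\pm\mu(\zeta)$, $\mu(\zeta)>0$.
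\medskip

Condition $(A_1)$ is effective hyperbolicity. Ivrii and Petkov \cite{IP} showed that it is necessary if the Cauchy problem is to be well posed for all lower order terms. They also showed that it limits the multiplicity of the roots to three, a triple root being always critical \cite[Lemma 8.1]{IP}. Ivrii conjectured that it is sufficient, and proved this for symbols with a smooth factorization \cite{I}. The case of double characteristics was settled by Iwasaki \cite{Iw} and Nishitani \cite{N1}.

Bernardi, Bove and Petkov \cite{BBP} treated third order symbols which need not factorize. Their hypotheses $(H_0)$--$(H_2)$ lead to
\begin{equation}\label{bbp}
p=\tau^3-(ta_2+\alpha)\tau+t^2b_3,\qquad a_2\ge c|\xi|^2,\quad \alpha(x,\xi)\ge0,\quad\alpha(x_0,\xi)=0 .
\end{equation}
They obtained a loss of $2N/3-2$ derivatives, where $N=\frac{13}2\Pi+N_0$, $\Pi=\frac23+\sup|\ps|/\mu$, and $N_0$ depends on $p$. They asked whether $\frac{13}2$ can be replaced by $\frac32$.

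Let $\Delta$ and $\Delta_0$ be the product and the half sum of the squared differences of the three roots which meet at a triple point. Nishitani and Petkov \cite{NP,NP2} extended the well posedness result of \cite{BBP}, in particular to operators satisfying
$$\Delta\ge c\,t\,\Delta_0^2\quad\text{near the triple point, for }t\ge0. \leqno(E)$$
This condition holds for \eqref{bbp}. Finally Nishitani \cite{N3} proved the conjecture in full. The loss in \cite[Theorem 1.1]{N3} is
$$k\bigl(12\sqrt2\,\sup|\ps|/\mu+C^*+2\bigr),$$
where $k\le m/2$ counts critical points and $C^*$ depends on $p$. For second order operators the bound of \cite{N2}, as recalled in \cite{BBP}, is $2+[\frac12+\sup|\ps|/\mu]$.

In this paper we determine the best constants. Let $\zeta=(0,x_0,\tau,\xi)$, $\xi\ne0$, be a multiple characteristic. If $\zeta$ is double, put $\kappa=|\im \ps|/\mu$ when it is critical, and $\kappa=0$ when it is not. If $\zeta$ is triple, then $|\pa_t\pa_\tau p|=\mu$ at $\zeta$, and we put $\kappa=\im\ps/\pa_t\pa_\tau p$. Define
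$$\ell(\zeta)=\begin{cases}
\max(\frac12,\kappa)&\text{if $\zeta$ is double},\\[2pt]
\frac13+\frac23\max(\frac12,\kappa,-\frac\kappa2)&\text{if $\zeta$ is triple and $(E)$ holds},\\[2pt]
\frac16+\max(\frac12,|\kappa|)&\text{for the other triple points}.
\end{cases}$$
Let $\ell_0=\sup_\zeta\ell(\zeta)$, with $\ell_0=0$ if all roots are simple. For $U=(U_0,\dots,U_{m-1})$ set $\|U\|_s=\sum_j\|U_j\|_{H^{s+m-1-j}}$.

\begin{thm}\label{main}
Assume $(A_0)$, $(A_1)$, and let $\ell>\ell_0$. There are a neighbourhood $\mathcal O$ of $x_0$ and $T>0$ such that the following holds for every $s\in\R$.

$(i)$ If $u\in C^\infty([0,T];C_0^\infty(\mathcal O))$ and $U=(u,\dots,D_t^{m-1}u)$, then
\begin{equation}\label{est}
\sup_{0\le t\le T}\|U(t)\|_{s-\ell}\le C_s\Bigl(\|U(0)\|_s+\int_0^T\|Pu\|_{H^s}\,dt\Bigr).
\end{equation}

$(ii)$ If $f\in L^1(0,T;H^s)$ and $u_j\in H^{s+m-1-j}$, $j<m$, there is a solution of $Pu=f$ in $(0,T)\times\mathcal O$ with $D_t^ju(0)=u_j$ in $\mathcal O$ and $D_t^ju\in L^\infty(0,T;H^{s+m-1-j-\ell}(\mathcal O))$ for $j<m$.
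\end{thm}

\begin{thm}\label{opt}
Each of the three values of $\ell(\zeta)$ is optimal. More precisely, take any real $\kappa$ in the second case, or any $\kappa\ge0$ in the other two. There is an operator satisfying $(A_0)$, $(A_1)$, whose critical points over $(0,x_0)$ are all of the given type and have this $\kappa$, such that \eqref{est} fails for every $\ell<\ell_0$, whatever $s$, $\mathcal O$ and $T$. In the second case its principal symbol has the form \eqref{bbp}.
\end{thm}

Thus $\frac16+\max(\frac12,\sup|\im\ps|/\mu)$ is the best bound in terms of $|\im\ps|/\mu$ for all effectively hyperbolic operators. It involves neither $\re\ps$, nor the number of critical points, nor any other feature of $p$. In the notation of \cite{BBP} one may take $N=\Pi+N_0$ for the class \eqref{bbp}, which is better than what was asked. The proposed value $N=\frac32\Pi+N_0$ is the right one when $(H_2)$ is dropped.

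We do not study the endpoint $\ell=\ell_0$, and an individual operator may lose less than $\ell_0$. In the third case our examples have $\kappa\ge0$; we do not claim that the term $\frac16$ is needed when $\kappa<-\frac12$. Local uniqueness is proved in \cite{N3} and is not reconsidered here.

\subsection{Comments on the proof}

A wave carried by a simple root $\lambda$ has amplitude $|p_\tau|^{-1/2}\exp\int(\im\ps/p_\tau)\,dt$. So we need a lower bound, with the exact constant, for $d=\min|p_\tau(\lambda)|$. Near a triple point it comes from the identity \eqref{key}, which gives essentially $d\ge\mu|t-\psi|$ for a smooth function $\psi$. Integrating $\mu|\kappa|/d$ across $t=\psi$ costs $|\kappa|$ derivatives. The additional $\frac16$ appears when the middle root leaves a Tricomi point at $t=0$ and later crosses the third root.

To avoid wasting constants we diagonalize a regularized symbol and remove the off-diagonal terms by one normal form step. The places where this fails, or where the bound for $d$ is not sharp, lie in four zones, and each zone costs only a bounded factor.

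Several tools come from earlier work. The weight $\Omega+\phi$ of Section 6, the use of a time function to bound the discriminant, and the localization of symbols by composition are due to Nishitani \cite{N2,N3,N4}. Our diagonalizing matrix is a factor of the B\'ezout matrix used in \cite{NP,N3}. Diagonalization by zones is classical for degeneracies at $t=0$, and gives the sharp loss there; see \cite{Y,DW}.

Sections 2 and 3 contain the reduction to model operators and the estimates of the discriminant. Sections 4--6 construct the energy, and Section 7 proves Theorem \ref{main}. Theorem \ref{opt} is proved in the Appendix.

\section{Reduction to operators of order at most three}

Write $z=(x,\xi)$ and $\nabla=\nabla_z$. Let $\op$ be the semiclassical Weyl quantization, with $f\#g=fg+\frac h{2i}\{f,g\}+\cdots$ and $H_fg=\{f,g\}$. Fix $z_0=(x_0,\xi_0)$ with $\frac12\le|\xi_0|\le2$.

Let $\tau_i$ be the distinct roots of $p(0,z_0,\cdot)$ and $m_i\le3$ their multiplicities. Near $(0,z_0)$ write $p=p^iq^i$, where the monic polynomial $p^i$ collects the roots near $\tau_i$. Since $p^i$ and $q^i$ are coprime, the lower order terms can be determined one after another so that $h^mP=P_iQ_i$ modulo $O(h^\infty)$, microlocally near $z_0$. Here $P_i$ and $Q_i$ are monic polynomials in $hD_t$ with principal symbols $p^i$ and $q^i$.

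Let $\lambda^i(t,z)$ be the mean of the roots of $p^i$, cut off away from $z_0$. Let $\mathcal U_i(t)$ be the unitary propagator of $hD_t-\op(\lambda^i)$, with $\mathcal U_i(0)=I$. By Egorov's theorem $\mathcal U_i^*P_i\,\mathcal U_i$ has the form
\begin{equation}\label{model}
p(t,z,hD_t)+h\,c(t,z,hD_t),\qquad p=\tau,\quad p=\tau^2-q,\quad\text{or}\quad p=\tau^3-a\tau-b .
\end{equation}
Here $c$ has degree less than $m_i$ and coefficients bounded in $C^\infty$. All coefficients are quantized by $\op$ and placed to the left of $hD_t$.

Egorov's theorem holds modulo $O(h^2)$ in the Weyl quantization. At a critical point, multiplication by $Q_i$ multiplies both $F_p$ and $\ps$ by $q^i$. Hence $\kappa$ and $(E)$ are preserved. Up to the end of Section 6, $p$ denotes the symbol in \eqref{model}, $m$ its degree, and $\zeta$ the point $t=\tau=0$, $z=z_0$. Then
\begin{equation}\label{sub}
\im\ps(\zeta)=(\im c+\tfrac12p_{t\tau})(\zeta)\big|_{h=0}.
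\end{equation}

Let $\rho>0$ be small and $0\le t\le\rho^2$. Put $\Theta(z)=z_0+\chi((z-z_0)/\rho)(z-z_0)$, where $\chi\in C_0^\infty(\{|y|<2\})$, $0\le\chi\le1$, and $\chi=1$ for $|y|\le1$. All symbols in Sections 3--6, except cutoffs in $z$, are first defined for $|z-z_0|\le2\rho$ and then composed with $\Theta$. They become constant for large $z$ and are unchanged for $|z-z_0|\le\rho$. Let $\pa_tU=\mathcal AU$ be the system for $U=((hD_t)^ju)_{j<m}$ associated with the operator \eqref{model} so extended.

\begin{prop}\label{energy}
Let $\ell'>\ell(\zeta)$, where $\ell(\zeta)=0$ if $m=1$, and let $\rho$ be small enough. For small $h$ there are invertible operators $\mathcal N(t)$ with
$$\|\mathcal N\|\le Ch^{-\ell'},\qquad\|\mathcal N^{-1}\|\le C,$$
such that the symbols of $\mathcal N^{\pm1}$ satisfy $|\pa_z^\alpha f|\le C_\alpha h^{-C-|\alpha|/2}$ and the following holds. Let $g(z)\ge0$ be smooth and equal to a constant $g_\infty$ for $|z-z_0|\ge\rho/3$. Put $\mathcal E=\op(h^g)$ and $\mathcal H=(\pa_t\mathcal N+\mathcal N\mathcal A)\mathcal N^{-1}$. Then for $h\le h_g$
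\begin{equation}\label{diss}
\re\langle\mathcal E\mathcal HV,\mathcal EV\rangle\le C_g\log(1/h)\|\mathcal EV\|^2+C_gh^{2g_\infty-1}\|V\|^2 ,
\end{equation}
and the same inequality holds for $\mathcal H^*$.
\end{prop}

For $m=1$ one takes $\mathcal N=I$, so we assume that $m=2$ or $3$. The constants in $\ls$, $\approx$ and $O(\cdot)$ are independent of $t,z,h,\rho$, provided $h\le h_0(\rho)$. We write $o(1)$ for quantities which tend to $0$ uniformly as $\rho\to0$, and $\psi^+=\max(\psi,0)$.

\section{Estimates of the discriminant}

Besides Glaeser's inequality we use its one-sided form. If $f\ge0$ on $[0,T_1]$ and $|f'|+|f''|\ls1$, Taylor's formula gives
\begin{equation}\label{gl}
-f'\ls\sqrt f,\qquad f\gs|f'|\min(t,|f'|)\qquad(0\le t\le T_1/2).
\end{equation}

\subsection{Triple characteristics}

Let $m=3$ and $a_0=a(0,z)$. We have $\Delta=4a^3-27b^2\ge0$ for $t\ge0$, so $a_0\ge0$ and $|\nabla a_0|\ls\sqrt{a_0}$. For small $s\ge t+a_0$ it follows that $|b|\ls s^{3/2}$ on the box with sides $s$ in time and $\sqrt s$ in $z$ issued from $(t,z)$. Taylor's formula on this box yields
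\begin{equation}\label{ab}
|\pa_t^j\pa_z^\alpha a|\ls s^{1-j-|\alpha|/2},\qquad|\pa_t^j\pa_z^\alpha b|\ls s^{3/2-j-|\alpha|/2}.
\end{equation}
The quadratic part of $p$ at $\zeta$ is therefore $-t(a_t\tau+l)$, with $l$ linear in $(t,z-z_0)$. Hence $\mu=a_t(0,z_0)=-p_{t\tau}(\zeta)$, $\im\ps(\zeta)=-\kappa\mu$ and $a\approx t+a_0$.

Let $\lambda$ be the middle root and $d=-p_\tau(\lambda)=a-3\lambda^2$. Then
\begin{equation}\label{disc}
0\le d\le a,\qquad\Delta=d^2(3a+d).
\end{equation}

\begin{lem}\label{triple}
There is a smooth function $\psi(z)$ with $|\psi|\ls a_0$ and $|\nabla\psi|\ls\sqrt{a_0}$ such that

$(i)$ $d\ge(\mu-o(1))(t-\psi^+)$ for $t\ge\psi^+$, and $d\ge(\mu-o(1))(t/\psi)^C(\psi-t)$ for $t<\psi$;

$(ii)$ $d^2\gs|t-\psi^+|\min(t,|t-\psi^+|)$;

$(iii)$ $-d\,\pa_td\le(\mu^2+o(1))|t-\psi^+|$ where $d>0$.
\end{lem}

\begin{proof}
Put $\beta=-b_t/a_t$ and $\Phi=a-3\beta^2$. By \eqref{ab}, $\beta^2\ls t+a_0$ and $\Phi_t=\mu+o(1)$. So $\Phi=(\mu+o(1))(t-\psi)$ with $\psi$ smooth and $|\psi|\ls a_0$. Glaeser's inequality for $\psi+Ca_0\ge0$ bounds $\nabla\psi$.

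Since $\pa_t^3\Delta(0,z_0)=24\mu^3$, the continuous function $d$ has at most three zeros in $t$. Away from them $d\,\lambda_t=-a_t(\lambda-\beta)$. Therefore $d\,d_t=a_t(d+6\lambda(\lambda-\beta))$, that is,
\begin{equation}\label{key}
\pa_t(d^2)=2a_t\bigl(\Phi+3(\lambda-\beta)^2\bigr).
\end{equation}
By Bronshtein's theorem \cite{Br,PR}, the ordered roots of a smooth family of monic real-rooted polynomials are locally Lipschitz, uniformly in parameters. Applied to $p(s^2,z,\tau)$, this gives $|\lambda_t|\ls t^{-1/2}$, hence $(\lambda-\beta)^2\ls d^2/t$. Thus
$$2a_t\Phi\le\pa_t(d^2)\le2a_t\Phi+Cd^2/t .$$
The left inequality gives $(iii)$. Integrated from $\psi^+$, it gives $(i)$ and $(ii)$ for $t\ge\psi^+$. For $0<t\le t'\le\psi$, multiply the right inequality by $t^{-C}$ and integrate to get
$$d^2(t)\ge(\mu^2-o(1))(t/t')^C\bigl((\psi-t)^2-(\psi-t')^2\bigr).$$
Take $t'=\psi$ for $(i)$ and $t'=\min(2t,\psi)$ for $(ii)$.
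\end{proof}

\subsection{Double characteristics}

Let $m=2$, so that $q\ge0$ for $t\ge0$ and $|\nabla q|\ls\sqrt q$. If $\zeta$ is not critical, then $q_t(0,z_0)>0$; in this case let $\mu$ be any number larger than $2|\ps(\zeta)|$. In both cases $|\im\ps(\zeta)|\le\max(\frac12,\kappa)\mu$.

\begin{lem}\label{double}
There are $\theta\in(0,1)$ and smooth functions $\psi(z),\psi_1(z)$ vanishing at $z_0$, with $d\psi_1(z_0)=0$, such that before composition with $\Theta$
\begin{equation}\label{time}
|H_\psi q|\le2\theta\sqrt q,\qquad|H_\psi^2q|\le2\theta^2,\qquad q\gs(t-\psi^+)^2 .
\end{equation}
Moreover, for large $K$, at each point either
\begin{equation}\label{sharp}
\mu|t-\psi^+|+|H_\psi q|\le(2+O(K^{-1})+o(1))\sqrt q,
\end{equation}
or else $t\le K|\psi_1|$ and $q\gs t|\psi_1|$.
\end{lem}

\begin{proof}
If $\zeta$ is not critical, then $q\gs t$ and we take $\psi=\psi_1=0$. Otherwise let $Q\ge0$ be the Hessian form of $q$ in the variables $X=(t,z-z_0)$, and let $q^0=Q(X,X)/2$.

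The Hamilton field $H$ of $\tau^2-q^0$ acts on linear forms and has the eigenvalues $\pm\mu$. Some nonzero combination $\phi_0=et-\psi_0(z-z_0)$ of the two eigenforms is free of $\tau$, and $H^2\phi_0=\mu^2\phi_0$. Put
$$Y'=H_{\psi_0},\qquad l=-Y'q^0,\qquad Y=2e\pa_t+H_l.$$
Then $H\phi_0=2e\tau+l$ and $H^2\phi_0=2\tau l_t+Yq^0$. So $l_t=0$ and $Q(Y,\cdot)=\mu^2\phi_0$. Writing $Q(Y',Y')=H_l\psi_0=2\theta_0^2$, we find
$$Q(Y,Y')=0,\qquad Q(Y,Y)=2\mu^2(e^2-\theta_0^2).$$
The last number is positive, because $Q\ge0$ and $Q(Y,\cdot)\neq0$. We may thus normalize $e=1$, and then $\theta_0<1$ and $Q(Y/\mu\pm Y',Y/\mu\pm Y')=2$.

Choose a complement $\mathcal V$ of $\ker Q$. If $\ker Q\not\subset\{t=0\}$, choose it inside $\{t=0\}$. Let $\pi$ be the projection on $\mathcal V$ along $\ker Q$. In both cases $Y'-\pi Y'$ is tangent to $\{t=0\}$, and $\pi Y$ has time component $0$ or $2$. Define $\psi$ as the zero in $t$ of $(\pi Y)q$. Then $(\pi Y)q=(\mu^2+o(1))(t-\psi)$ and $d\psi(z_0)=\psi_0$. Glaeser's inequality along $Y'$ and along $Y'-\pi Y'\in\ker Q$ gives
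$$|H_\psi q|\le(2\theta_0+o(1))\sqrt q,\qquad H_\psi q=(\pi Y')q+o(1)\sqrt q .$$
Also $H_\psi^2q=2\theta_0^2+o(1)$. So the first two inequalities in \eqref{time} hold for any $\theta\in(\theta_0,1)$.

Define $v(X)\in\mathcal V$ by $Q(v,\cdot)=dq(X)$ on $\mathcal V$, and let $v_0$ be its time component. If $0\le s\le1$ and $sv_0\le t$, then $q(X-sv)\ge0$, and hence
\begin{equation}\label{qv}
q(X)\ge s\bigl(1-s/2-o(1)\bigr)Q(v,v).
\end{equation}
Since $|t-\psi|\ls|v|$, this gives $q\gs|t-\psi|\min(t,|t-\psi|)$. That proves the last inequality in \eqref{time} for $t\ge\psi^+$. For $t<\psi$ we have $(\pi Y)q<0$, and the half line from $X$ in the direction $\pi Y$ stays in $t\ge0$. The first inequality in \eqref{gl} along this line gives $q\gs(t-\psi)^2$.

If $\mathcal V\subset\{t=0\}$, then $v_0=0$ and we put $\psi_1=0$. Otherwise $v_0=t+O(|X|^2)$, so $v_0=(1+o(1))(t-\psi_1(z))$ with $d\psi_1(z_0)=0$. Suppose that $\psi_1\ge-t/K$. Then we may take $s=1-K^{-1}-o(1)$ in \eqref{qv}. The Cauchy--Schwarz inequality for $Q$ gives
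$$|dq(\pi Y/\mu\pm\pi Y')|\le\sqrt{2Q(v,v)}\le(2+O(K^{-1})+o(1))\sqrt q.$$
Since $|t-\psi^+|\le|t-\psi|$, this implies \eqref{sharp}. If $\psi_1<-t/K$, then $v_0\approx t+|\psi_1|$, and $s=\min(1,t/v_0)$ gives $q\gs t|\psi_1|$.
\end{proof}

\section{Scales and classes of symbols}

\subsection{The scales}

Put $L=(h/\rho)^{1/2}$ and
\begin{align*}
&r_0=a_0+h^{2/3},\quad r=t+r_0,\quad\eta=h^{1/2}r_0^{1/4},\quad\varsigma=\rho^{1/2},\quad\psi_1=\psi&&(m=3),\\
&r_0=r=1,\quad\eta=L,\quad\varsigma=1,\quad\Delta=4q&&(m=2).
\end{align*}
In both cases let $G=\Delta/r$, so that $|G_{tt}|\ls1$. Define
$$\hat\psi=\tfrac12\bigl(\psi+\sqrt{\psi^2+\eta^2}\bigr),\qquad\phi=t-\hat\psi,\qquad\Omega=\sqrt{\phi^2+\eta^2},$$
$$\Psi=\sqrt{G_t(0,z)^2+\hat\psi^2+\eta^2},\qquad t_0=\Bigl(\frac{h^2r_0}\Psi\Bigr)^{1/3},\qquad\frac1\omega=\frac1{t+t_0}+\frac1\Omega .$$
The function $\omega$ is the scale of our symbols in time, and $\omega_*=\max(L,\omega/\varsigma)$ is their scale in $z$. From the definitions, $\Omega=|t-\psi^+|+O(\eta)$ and
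\begin{equation}\label{scales}
\begin{gathered}
h^{2/3}\ls t_0\le\eta\le\Psi\ls r_0,\qquad t_0/2\le\omega\le\Omega\ls t+\Psi\ls r,\\
L\sqrt{r_0}\ls\eta,\qquad\sqrt r\ls\varsigma,\qquad\omega_*\ls\min(\sqrt r,\ \Omega/\sqrt{r_0}).
\end{gathered}
\end{equation}
We shall regularize $p$ by means of $\gamma^2=\gamma_0^2+\gamma_1^2$, where
$$\gamma_0=h/\omega,\qquad\gamma_1=0\quad(m=3),\qquad\gamma_1=\eta^3/\Omega^2\quad(m=2).$$

\subsection{The calculus}

A weight $w>0$ is admissible if $w(z)\ls w(z')(1+|z-z'|/L)^C$. We write $f\in S(w)$ if $|\pa_z^\alpha f|\ls wL^{-|\alpha|}$ for all $\alpha$. We write $f\in\Sigma(w)$ if
$$\pa_t^jf\in S(w\omega^{-j}),\qquad\nabla\pa_t^jf\in S(w\omega^{-j}\omega_*^{-1})\qquad(j\ge0).$$
These bounds survive composition with $\Theta$, since $|\pa^\alpha\Theta|\ls\rho^{1-|\alpha|}$ for $\alpha\ne0$ and $L\le\rho$.

After the dilation $z=Ly$, the $S(w)$ are the usual semiclassical classes with small parameter $h/L^2=\rho$. We use the following standard facts for matrix symbols and admissible weights; see \cite[Chapter 18]{H} and \cite[Chapters 4, 8]{Z}.

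\medskip
$(C_1)$ If the derivatives of order $j$ of $f$ and $g$ lie in $S(w_1)$ and $S(w_2)$, then $f\#g$ equals the sum of the first $j$ terms of its expansion modulo $S(h^jw_1w_2)$.

$(C_2)$ Symbols in $S(1)$ give uniformly bounded operators on $L^2$. If $f\in S(\rho)$ and $\rho$ is small, then $(I+\op f)^{-1}-I$ has its symbol in $S(\rho)$.

$(C_3)$ If $f\in S(w)$ and $\re f\gs w$, then $\re\op(f)\ge0$ for small $\rho$.
\medskip

\begin{lem}\label{sym}
Each of the functions $f=r,\ \Omega,\ t+t_0,\ \omega,\ \Omega+\phi,\ \gamma_0$, and $\gamma_1$ if $m=2$, is admissible and lies in $\Sigma(f)$. We have $\nabla\gamma_0,\nabla\gamma_1\in S(1)$. If $m=2$, then $|\nabla\gamma_0|+|\nabla t_0|=o(1)$.
\end{lem}

\begin{proof}
By \eqref{ab} and Lemma \ref{triple}, $\nabla f\in S(\sqrt{r_0})$ for $f=\psi,\psi_1,r_0,\eta,G_t(0,\cdot)$. Since $L\sqrt{r_0}\ls\eta$, the chain rule gives the same for $\hat\psi$, $\Omega$, $\Psi$ and $(\psi_1^2+\eta^2)^{1/2}$. Hence $\Omega\in\Sigma(\Omega)$ by \eqref{scales}, and $r\in\Sigma(r)$ by \eqref{ab}. Next $\nabla t_0\in S(t_0\sqrt{r_0}/\Psi)$, and
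$$\frac{t_0}{(t+t_0)\Psi}\le\frac1{t+\Psi}\ls\frac1\Omega .$$
This settles $t+t_0$, and then $\omega$, $\gamma_0$, $\gamma_1$. Where $\phi\ge0$ we have $\Omega+\phi\approx\Omega$. Where $\phi\le0$ we have $r\approx r_0$ and $\Omega+\phi=\eta^2/(\Omega-\phi)$. So $\Omega+\phi\in\Sigma(\Omega+\phi)$.

Put $y=h\sqrt{r_0}/\eta^2$, which equals $1$ if $m=3$ and $\rho$ if $m=2$. The bounds above give $\nabla\gamma_0\in S(y^{1/3})$ and $\nabla\gamma_1\in S(1)$. If $m=2$, they also give $|\nabla t_0|\ls t_0/\Psi\le\rho^{2/3}$.

The function $\sqrt{r_0}$ is Lipschitz and $\gs L$, so it is admissible. If $|\nabla f|\ls\sqrt{r_0}$ and $f\gs\eta$, then $|f(z)-f(z')|\ls f(z)(1+|z-z'|/L)^2$. So $\Omega$ and $\Psi$ are admissible, and so are sums and products of powers of these weights. For $\Omega+\phi$, if $\phi$ changes sign between $z$ and $z'$, compare both values with the value at a zero of $\phi$ on the segment.
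\end{proof}

\subsection{The regularized roots}

The polynomial $\tilde p=p-\gamma^2\tau^{m-2}$ has distinct real roots $\lambda_1<\dots<\lambda_m$. Let $\tilde\Delta$ be its discriminant, and put
$$p_j=\tilde p_\tau(\lambda_j),\qquad\td=\min_j|p_j|=|p_2|,\qquad\delta=\td/\sqrt r,\qquad\nu=\gamma_0/\delta .$$
If $m=3$, then $h^2/r^2\ls\gamma^2\ls h^{2/3}$, so $\tilde a=a+\gamma^2\approx r$. In both cases $\delta$ is comparable with the smallest gap between the roots, and
\begin{equation}\label{td}
\tilde\Delta\approx r^2\delta^2,\qquad\td^{\,2}\approx G+r\gamma^2,\qquad\gamma\ls\delta\ls\sqrt r .
\end{equation}
Let $s_1=t_0$, $s_2=(\psi_1^2+\eta^2)^{1/2}$ and $s_3=r_0$. For a constant $K_1\ge2$ define the zones
$$Z_0=\{\Omega\le K_1\eta,\ \omega\ge\eta/K_1\},\qquad Z_i=\{t\le K_1s_i,\ \omega\ge s_i/K_1\},\quad i=1,2,3 .$$
Let $Z$ be their union, with $Z_3$ omitted if $m=2$. Note that $Z_1=\{t\le K_1t_0\}$.

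\begin{lem}\label{low}
We have $\td^{\,2}\gs\omega(|G_t|+\Omega)$, $\td\gs\omega+\eta$ and $\delta\gs\omega_*$. If $m=2$, then $\td\gs\Omega$. For every $K$, if $K_1$ is large enough, then $\nu\le1/K$ outside $Z_0\cup Z_1$.
\end{lem}

\begin{proof}
Put $X=|G_t|+\Omega$. This function is Lipschitz in $t$, and $X(0)\approx\Psi$. If $t\le t_0$, then $X\ls\Psi$, $\omega\approx t_0$ and $r\gamma_0^2\gs\Psi t_0\gs X\omega$.

Let $t\ge t_0$, so that $a\approx r$ if $m=3$. By \eqref{gl}, Lemma \ref{triple}$(ii)$ and \eqref{time}, $G\gs y\min(t,y)$ both for $y=|G_t|$ and for $y=|t-\psi^+|$. If one of these exceeds $\eta$, we get $G\gs X\omega$. Otherwise $X\ls\eta$, and $r\gamma^2\gs\eta^2\gs X\omega$. This proves the first inequality, and with it $\td\gs\omega$.

If $m=3$, then $\delta\gs\omega/\sqrt r$ and $\delta\gs h/\omega$. Hence $\delta^2\gs h/\sqrt r$, which gives $\td\gs\eta$ and $\delta\gs\omega_*$. If $m=2$, then $\td^{\,2}\gs(t-\psi^+)^2+\eta^6/\Omega^4\gs\Omega^2$.

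Finally suppose that $\nu\ge1/K$, so that $X\omega^3\ls K^2h^2r$. Let $c>0$ be a small constant. If $t\le c\Psi$, then $X\approx\Psi$ and $r\approx r_0$, so $\omega\le C_Kt_0$. Thus either $t\le C_Kt_0$, or $\omega\approx\Omega\le C_K\eta$. If $t\ge c\Psi$, then $\omega\approx\Omega$ and $r\ls r_0+\Omega$. So $\Omega^4\ls K^2(\eta^4+\eta^3\Omega)$, and again $\Omega\le C_K\eta$.
\end{proof}

\begin{lem}\label{roots}
We have $\nabla\lambda_j\in S(1)$ and $\pa_t\lambda_j\in\Sigma(\delta/\omega)$. Consequently $\delta$ is admissible, and $f\in\Sigma(|f|)$ for $f=\lambda_j-\lambda_k$ $(j\ne k)$, $p_j$, $\delta$, $\nu$.
\end{lem}

\begin{proof}
We claim that
$$|\pa_t^j\pa_z^\alpha\Delta|\ls r^2\delta^2\omega^{-j}\delta^{-|\alpha|}.$$
For $\pa_t\Delta$ this follows from Lemma \ref{low}. Glaeser's inequality on a ball of radius $c\sqrt r$ gives $|\nabla\Delta|\ls r\sqrt\Delta$. For $j+|\alpha|\ge2$ we use
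$$|\pa_t^j\pa_z^\alpha\Delta|\ls r^{3-j-|\alpha|/2}\ls r^2\delta^2\td^{-j}\delta^{-|\alpha|},$$
which holds because $\td/r=\delta/\sqrt r\ls1$. Together with Lemma \ref{sym} the claim gives $\tilde\Delta^{1/2}\in\Sigma(r\delta)$ and $\nabla\tilde\Delta^{1/2}\in S(r)$. This settles the case $m=2$.

If $m=3$, at every point some root $\lambda_*$ has $p_*=\tilde p_\tau(\lambda_*)\approx r$. Locally it is a smooth quasi-homogeneous function of $(\tilde a,b)$, and $p_*\pa\lambda_*=\lambda_*\pa\tilde a+\pa b$. So \eqref{ab} gives $\nabla\lambda_*\in S(1)$ and
$$\pa_t\lambda_*\in\Sigma\bigl(r^{-1/2}(1+\gamma^2/\omega)\bigr)\subset\Sigma(\delta/\omega).$$
We may take for $\lambda_*$ the root opposite to the smallest gap. The other two roots are then $-\lambda_*/2\pm\tilde\Delta^{1/2}/(2p_*)$, and the estimates follow. The smallest gap is Lipschitz in $z$ and $\gs L$, hence admissible.
\end{proof}

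\section{Diagonalization}

Let $A$ be the companion matrix of $\tilde p$, and $\Lambda=\operatorname{diag}(\lambda_j)$. For a polynomial $f$ of degree less than $m$, let $[f]$ be the matrix whose last row lists the coefficients of $f$, the other rows being zero. Then
$$\mathcal A=\op\Bigl(\frac ihA+B_0-\frac ih[\gamma_1^2]\Bigr),\qquad B_0=-i[c]-\frac ih[\gamma_0^2\tau^{m-2}].$$
Let $W$ be the matrix whose $j$-th row lists the coefficients of $W_j(\tau)=\prod_{i\ne j}(\tau-\lambda_i)$. Put $N_0=\td^{-1/2}W$. The $k$-th column of $W^{-1}$ is $(1,\lambda_k,\dots,\lambda_k^{m-1})/p_k$. Hence $|N_0^{\pm1}|\ls\td^{-1/2}$, and
\begin{equation}\label{frame}
N_0AN_0^{-1}=\Lambda,\qquad(N_0[f]N_0^{-1})_{jk}=f(\lambda_k)/p_k .
\end{equation}

We apply Leibniz' rule to the products $W_j$ and $\tilde p$, and evaluate at $\tau=\lambda_k$. A factor which is not differentiated either vanishes or cancels a factor of $p_k$, and each remaining factor of $p_k$ is $\gs\delta$. By Lemma \ref{roots}, the matrices $(\pa_t^j\pa_z^\alpha N_0)N_0^{-1}$ therefore obey the bounds for the corresponding derivatives of a symbol in $\Sigma(1)$, and
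\begin{equation}\label{dA}
|N_0(\pa_z^\alpha A)N_0^{-1}|\ls L^{1-|\alpha|}\qquad(\alpha\ne0).
\end{equation}
The roots are Lipschitz in $z$ and their gaps are $\gs L$. So the same expressions give
\begin{equation}\label{temp}
|N_0(z)N_0(z')^{-1}|\ls(1+|z-z'|/L)^C .
\end{equation}

Put $\mathcal C=(\pa_tN_0)N_0^{-1}-iN_0[c]N_0^{-1}$. This matrix lies in $\Sigma(1/\omega)$. We have
$$(\pa_tW\,W^{-1})_{jj}=-\sum_{i\ne j}\frac{\pa_t\lambda_i}{\lambda_j-\lambda_i}=\frac12\pa_t\log|p_j|+\frac{\tilde p_{t\tau}(\lambda_j)}{2p_j}.$$
Therefore
\begin{equation}\label{rate}
R_j:=\re\mathcal C_{jj}=\frac12\pa_t\log\frac{|p_j|}\td+\frac{(\im c+\frac12\tilde p_{t\tau})(\lambda_j)}{p_j}.
\end{equation}

Let $K$ be large. Fix $\chi_*\in C_0^\infty(-2,2)$ with $\chi_*=1$ on $[-1,1]$, and define
$$\Gamma_{jj}=0,\qquad\Gamma_{jk}=\chi_*(K\nu)\frac{h\,\mathcal C_{jk}}{i(\lambda_j-\lambda_k)}\quad(j\ne k).$$
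Since $h/(\omega\delta)=\nu$, we have $\Gamma\in\Sigma(1/K)$, uniformly in $K$. For an admissible weight $w\in\Sigma(w)$ put
$$N=w(I+\Gamma)N_0 .$$

\begin{lem}\label{normal}
We have
$$\Bigl(\pa_tN+N\Bigl(\frac ihA+B_0\Bigr)\Bigr)N^{-1}=\frac ih\Lambda+\pa_t\log w+\mathcal C',$$
where $\mathcal C'\in S(1/\omega)$ uniformly in $K$ and $w$. Where $\nu\le1/K$, $\re\mathcal C'=\operatorname{diag}(R_j)+O(1/(K\omega))$.
\end{lem}

\begin{proof}
By \eqref{frame}, the term of $B_0$ containing $\gamma_0$ contributes $S(\gamma_0^2/(h\delta))=S(\nu/\omega)$. Hence $\mathcal C'=\mathcal C+\frac ih[\Gamma,\Lambda]+S((K^{-1}+\nu)/\omega)$. The entries of $\frac ih[\Gamma,\Lambda]$ off the diagonal are $-\chi_*(K\nu)\mathcal C_{jk}$.
\end{proof}

Put $\fm=\omega^{-1}+\gamma_1/h$.

\begin{lem}\label{quant}
Suppose that $|N_0(\pa_z^\alpha B)N_0^{-1}|\ls\fm L^{-|\alpha|}$ for all $\alpha$. For small $\rho$ the operator $\op(N)$ is invertible, and $\|\op(N)^{\pm1}\|\ls\sup w^{\pm1}\td^{-1/2}$. Moreover the symbol of
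$$\Bigl(\pa_t\op(N)+\op(N)\op\Bigl(\frac ihA+B\Bigr)\Bigr)\op(N)^{-1}$$
is, modulo $S(\rho\,\fm)$, equal to
\begin{equation}\label{gen}
\Bigl(\pa_tN+N\Bigl(\frac ihA+B\Bigr)+\frac12\{N,A\}-\frac12\{\Lambda,N\}\Bigr)N^{-1}.
\end{equation}
The constants here may depend on $K$ and on the bounds for $w$.
\end{lem}

\begin{proof}
To estimate a product and its derivatives at a point $z_1$, insert the constant matrices $N(z_1)^{\pm1}$ between and around its factors. By \eqref{temp} this reduces each estimate to $(C_1)$, with the additional scalar weight $(1+|z-z_1|/L)^C$.

In this way $N\#N^{-1}=I+S(\rho)$. By $(C_2)$, $\op(N)$ has a right inverse $\op(N^{-1})(I+\op(f))$ with $f\in S(\rho)$. Since $N$ is constant outside a compact set, $\op(N)$ is Fredholm of index zero, so it is invertible. The norm bounds follow from $(C_2)$.

Call \eqref{gen} $\mathcal G$. Then $\mathcal G-\frac ih\Lambda\in S(\fm)$. In $\pa_tN+N\#(\frac ihA+B)-\mathcal G\#N$, expand the products containing $A$ and $\Lambda$ to two terms and the others to one term. The explicit terms cancel. By \eqref{dA} and Lemma \ref{roots}, the remainders, relative to $N$, have size
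$$h\cdot\frac1{\omega_*L}\cdot\frac1L+\frac{h\,\fm}{L^2}\ls\rho\,\fm .$$
It remains to compose with the inverse of $\op(N)$.
\end{proof}

\section{Energies}

In this section we prove Proposition \ref{energy}. The parameters are fixed in the order $\ep$, $K$, $K_1$, $M$, $\rho$, $h$. We take $0<\ep<1$ with $\ell(\zeta)+2\ep\le\ell'$. The letter $\Rc$ denotes any quantity bounded by $(CK^{-1/2}+o(1))/\omega$, where $C$ does not depend on $K$, $K_1$, $M$.

\subsection{The weight}

If $m=3$ and $(E)$ holds, put $k=\max(\frac12,\kappa,-\frac\kappa2)$ and $w_0=(t+t_0)^{-k}$. In all other cases put $k=\max(\frac12,|\kappa|)$ and $w_0=(\Omega+\phi)^{-k}$. Then $-\pa_t\log w_0$ equals $k/(t+t_0)$ and $k/\Omega$ respectively.

\begin{lem}\label{size}
We have $w_0\td^{1/2}\gs1$ and $w_0\td^{-1/2}\ls h^{-\ell(\zeta)}$.
\end{lem}

\begin{proof}
Under $(E)$ we have $\td\gs t+t_0\gs h^{2/3}$, and both bounds are immediate. Consider the other cases.

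If $\phi\ge0$, then $\Omega\le t+\eta$, so $\Omega\ls\omega+\eta\ls\td$. Since $w_0\approx\Omega^{-k}$, the first bound holds and $w_0\td^{-1/2}\ls\eta^{-k-1/2}$. This is enough, because $k\ge\frac12$, and $\eta\ge h^{2/3}$ if $m=3$, $\eta\ge h^{1/2}$ if $m=2$.

If $\phi\le0$, then $w_0\approx(\Omega/\eta^2)^k\ge\eta^{-k}$, and $\td\gs\eta$ gives the first bound. For $m=2$ we have $w_0\td^{-1/2}\ls\Omega^{k-1/2}h^{-k}\ls h^{-k}$. For $m=3$ we use $\td^{\,2}\gs\Omega h^{2/3}$ and $\Omega\ls r_0$ to get
$$w_0\td^{-1/2}\ls\Omega^{k-1/4}r_0^{-k/2}h^{-k-1/6}\ls h^{-k-1/6}.\qedhere$$
\end{proof}

Fix a smooth nondecreasing function $F$ with $F'=1$ on $[-1,1]$ and $F'=0$ outside $[-2,2]$. Put $F_0=F(\phi/(K_1\eta))$, $F_i=F(t/(K_1s_i))$, and
$$w=w_0\,\bigl((\Omega+\phi)(t+t_0)\bigr)^{-\ep}\exp\Bigl(-M\sum_iF_i\Bigr).$$
The sum is over $0\le i\le3$ if $m=3$, and over $i=1,2$ if $m=2$.

Set $s_0=\eta$. Where $F_i$ is not locally constant we have $\omega\le C_{K_1}s_i$. There, by the proof of Lemma \ref{sym}, the derivatives of the argument of $F$ obey the bounds of $\Sigma(1)$. So $F_i\in\Sigma(1)$, and $w\in\Sigma(w)$ is admissible. On $Z_i$ we have $\pa_tF_i\ge K_1^{-2}/\omega$. The second factor of $w$ contributes $-\ep/\omega$ to $\pa_t\log w$, and it lies between $C^{-1}$ and $Ch^{-2\ep}$. By Lemmas \ref{quant} and \ref{size},
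\begin{equation}\label{norms}
\|\op(N)\|\le Ch^{-\ell'},\qquad\|\op(N)^{-1}\|\le C .
\end{equation}

Our aim is to construct $\mathcal N$ so that
\begin{equation}\label{aim}
\mathcal H=\op\Bigl(\frac ih\Lambda+\mathcal G_0+\mathcal G_1\Bigr),\qquad\mathcal G_0\in S(\fm),\qquad\re\mathcal G_0\le-c\,\fm\quad\text{for }|z-z_0|<\rho.
\end{equation}
Here $c>0$ and the bounds for $\mathcal G_0$ are independent of $\rho$, while $\mathcal G_1\in S(1)$ has bounds which may depend on $\rho$.

\subsection{Triple characteristics}

\begin{lem}\label{r3}
If $m=3$ and $K_1$ is large enough, then $R_j\le-\pa_t\log w_0+\Rc$ outside $Z$.
\end{lem}

\begin{proof}
Outside $Z$ we have $\nu\le1/K$. Since $\tilde\Delta-\Delta\in\Sigma(\nu^2\tilde\Delta)$ and $\gamma^2\ls r/K^2$, \eqref{disc} gives
$$a\approx r,\qquad\td=d\,(1+O(K^{-2})),\qquad\pa_t\log\tilde\Delta=\pa_t\log\Delta+\Rc .$$
Also $\pa_t\gamma^2/\td=\Rc$. So by \eqref{sub} the last term in \eqref{rate} is $-\kappa\mu/p_j+\Rc$. We distinguish three cases.

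\smallskip
{\it Case 1: $t\ge Kr_0$.} Then $\Omega/t$, $(t+t_0)/t$ and $\tilde a/(\mu t)$ are $1+O(K^{-1})+o(1)$. By \eqref{ab}, $|b|\ls r_0^{3/2}+t\sqrt{r_0}+t^2$ and $|b_t|\ls\sqrt{r_0}+t$. So $y=b\tilde a^{-3/2}$ satisfies $|y|+t|y_t|=O(K^{-1/2})+o(1)$. The quotients $p_j/\tilde a$ are smooth functions of $y$, equal to $2,-1,2$ at $y=0$. Hence
$$R_2=\kappa/t+\Rc,\qquad R_1,\ R_3=-\kappa/(2t)+\Rc .$$

{\it Case 2: $t\le Kr_0$ and $\td\ge r/K$.} From $p_j\pa_t\lambda_j=\tilde a_t\lambda_j+b_t$ we get $|\pa_t\lambda_j|\ls\sqrt r/\td+\nu^2\delta/\omega$. So $|R_j|\le CK^2/r+\Rc$. Outside $Z_3$ we have $\omega\le r/K^3$, and thus $R_j=\Rc$.

\smallskip
{\it Case 3: $\td\le r/K$.} Now $1/r=\Rc$. The middle root has a close neighbour, for which $|p_j|/\td-1\in\Sigma(\td/r)$. For these two roots $R_j\le|\kappa|\mu/d+\Rc$.

The remaining root has $\pa_t\log|p_j|=\Rc$ and $1/p_j=\Rc$. From $\tilde\Delta=|p_1p_2p_3|$ and \eqref{disc} we see that $\pa_t\log\td$ and $d_t/d$ both equal $\frac12\pa_t\log\Delta+\Rc$. Hence for all $j$
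\begin{equation}\label{case3}
R_j\le\max\Bigl(\frac{|\kappa|\mu}d,\ -\frac{d_t}{2d}\Bigr)+\Rc .
\end{equation}
By \eqref{gl}, $-\pa_t\log\Delta\le-G_t/G\ls1/d$. So $R_j\le C/d+\Rc$, and we are done if $d\gs K\omega$. This is always so under $(E)$: outside $Z_1$ we have $\omega\ls t$, hence $d^2\gs tr\gs K\omega d$.

Suppose finally that $d\le K\omega$. Lemma \ref{low} gives $\omega\gs\Omega/K^2$. Outside $Z_0$ this forces $\Omega\ge K\eta$. Outside $Z_2$ it forces $t\ge(1-K^{-1})\psi$, since otherwise $t\le s_2$ and $\Omega\gs s_2/K$. Lemma \ref{triple}$(i)$ now gives $d\ge(\mu-O(K^{-1})-o(1))\Omega$. By Lemma \ref{triple}$(iii)$, $-d_t/(2d)\le1/(2\Omega)+\Rc$. So \eqref{case3} gives $R_j\le k/\Omega+\Rc$.
\end{proof}

We take $\mathcal N=\op(N)$ and apply Lemma \ref{quant} with $B=B_0$. By \eqref{dA}, the bracket terms in \eqref{gen} lie in $S(1/\omega_*)\subset S(\rho^{1/2}/\omega)$. Outside $Z$, Lemmas \ref{normal} and \ref{r3} give $\re\mathcal G_0\le-\ep/\omega+\Rc$. On $Z$ we have
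$$\re\mathcal G_0\le(C-MK_1^{-2}-\ep)/\omega+\Rc .$$
Take $K$ large, then $K_1$, then $M\ge CK_1^2$, and then $\rho$ small. This proves \eqref{aim} with $\mathcal G_1=0$.

\subsection{Double characteristics}

Here the brackets are not small, and the zone $Z_0$ requires a preliminary conjugation. Put $\sigma=\td/2=(q+\gamma^2)^{1/2}$ and
$$E=\exp\bigl(-\rho^{-1}\arctan(\phi/\eta)\bigr).$$
We regard $E$ as a function of $t$ and $\psi$. Then $\pa_t\log E=-\gamma_1/h$, and $\gamma_2=hE_\psi/E$ satisfies $0\le\gamma_2\le\gamma_1$. In the next lemma $O(f)$ means a symbol in $S(f)$ with bounds which may depend on $\rho$.

\begin{lem}\label{conj}
For small $h$, $\op(E)$ is invertible and the symbol $E'$ of its inverse is $E^{-1}+O(\sqrt h)$. We have $\pa_tE\#E'=-\gamma_1/h+O(1)$, and $E\#c_j\#E'=c_j+O(\sqrt h)$ for the coefficients $c_j$ of $c$. Moreover
$$E\#q\#E'=q-i\gamma_2H_\psi q-\tfrac12\gamma_2^2H_\psi^2q+O(h\sigma).$$
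\end{lem}

\begin{proof}
For fixed $\rho$, the symbols $E^{\pm1}$, $\sqrt h\,\pa_tE$, $\sqrt h\,E_\psi$ and $hE_{\psi\psi}$ have the form $f(\psi/\sqrt h)$, with $f$ in a bounded subset of $C_b^\infty(\R)$. For two such symbols, the Weyl product equals the pointwise product modulo $O(\sqrt h)$.

To see this, put $z=z_1+\sqrt h\,y$ and replace $\psi$ by its affine approximation at $z_1$. This changes each symbol and its $y$-derivatives by at most $C\sqrt h(1+|y|)^2$. The Weyl product of two functions of the same affine form is their pointwise product, and $(C_1)$ bounds the error.

All assertions but the last follow. Put $v=H_\psi q$, which is $O(\sigma)$, and recall that $\sigma\gs\sqrt h$. By $(C_1)$,
$$E\#q-q\#E=\frac hiE_\psi v+O(h^{3/2}),\qquad E_\psi v=v\#E_\psi-\frac h{2i}\{v,\psi\}E_{\psi\psi}+O(\sqrt h).$$
Consequently, modulo $O(\sigma)$,
$$(E_\psi v)\#E'=v\#\frac{E_\psi}E-\frac h{2i}\{v,\psi\}\frac{E_{\psi\psi}}E=v\frac{E_\psi}E-\frac h{2i}\{v,\psi\}\Bigl(\frac{E_\psi}E\Bigr)^2 .$$
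It remains to note that $\{v,\psi\}=-H_\psi^2q$.
\end{proof}

We take $\mathcal N=\op(N)\op(E)$, which satisfies the bounds \eqref{norms}. By \eqref{frame} and the proof of Lemma \ref{quant}, the remainders in Lemma \ref{conj} contribute a term $\mathcal G_1=O(1)$ to $\mathcal H$. For the rest we apply Lemma \ref{quant} with $B=B_0+B_1$, where
$$B_1=-\frac{\gamma_1}hI-\frac ih[e],\qquad e=\gamma_1^2+i\gamma_2H_\psi q+\tfrac12\gamma_2^2H_\psi^2q .$$
Note that $e\in S(\gamma_1\sigma)$ uniformly in $\rho$. Indeed, after composition with $\Theta$ we have $|\nabla^2\psi|\ls\rho^{-1}$ and $|\nabla q|\ls\rho$, so $H_\psi^2q$ is still bounded.

Let now $|z-z_0|<\rho$. By \eqref{time},
$$|e|^2\le(1+\theta^2)^2\gamma_1^4+4\theta^2\gamma_1^2q\le(1+\theta^2)^2\gamma_1^2\sigma^2 .$$
By \eqref{frame}, $N_0[e]N_0^{-1}$ is nilpotent of norm $|e|/\sigma$, so its numerical radius is $|e|/(2\sigma)$. For large $K$ this gives
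\begin{equation}\label{strong}
\re(NB_1N^{-1})\le-\Bigl(\frac{1-\theta^2}2-\frac CK\Bigr)\frac{\gamma_1}h\le-\frac{1-\theta^2}4\,\frac{\gamma_1}h .
\end{equation}

Next we compute the brackets in \eqref{gen}. Since $|\nabla s_1|+|\nabla s_2|=o(1)$, the gradients of $F_1$, $F_2$ and $\log(t+t_0)$ are $o(1)/\omega$. In particular $|\nabla\log w|\le(C+o(1))/\omega$, and $\Gamma$ contributes only $\Rc$ to the brackets. The matrices $N_0$, $A$ and $\Lambda$ are functions of $\sigma$, so their mutual brackets vanish. By \eqref{frame}, $(N_0\pa A\,N_0^{-1})_{jk}=\pa\lambda_k$. So the real part of the bracket terms is $\{\log w,\Lambda\}+\Rc$.

Furthermore $\{\psi,\gamma_1\}=0$ and $|\nabla\gamma_0|=o(1)$, so $\{\psi,\sigma\}=H_\psi q/(2\sigma)+o(1)$. Put $\vartheta=1-|H_\psi q|/(2\sigma)$, and note that $\vartheta\ge1-\theta$. Since $0\le\pa\hat\psi/\pa\psi\le1$, we obtain
\begin{equation}\label{flow}
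\pa_t\log w+|\{\log w,\sigma\}|\le-\frac{k\vartheta}\Omega-\frac{\ep(1-\theta)}\omega-M(\pa_tF_1+\pa_tF_2)+\Rc .
\end{equation}

We claim that $R_j\le k\vartheta/\Omega+\Rc$ outside $Z$. By \eqref{sub} and \eqref{rate}, $R_j\le k\mu/(2\sigma)+\Rc$. So we may assume that $\sigma\le K\omega$. Then $\omega\gs\Omega/K$, and outside $Z_0$ we have $\Omega\ge K\eta$. Outside $Z_1$, the second alternative of Lemma \ref{double} would give $t|\psi_1|\ls K^2\omega^2\ls K^2t\omega$, which places the point in $Z_2$. So \eqref{sharp} holds. It gives $\mu\Omega/(2\sigma)\le\vartheta+O(K^{-1})+o(1)$, and the claim follows.

On $Z$ we only use $|\mathcal C'|\le C/\omega$. On $Z_1\cup Z_2$ this is absorbed by \eqref{flow} if $M\ge CK_1^2$. On $Z_0$ we have
$$\frac{\gamma_1}h=\frac\eta{\rho\,\Omega^2}\ge\frac1{\rho K_1^3\,\omega},$$
so it is absorbed by half of \eqref{strong} when $\rho$ is small. Together with Lemma \ref{normal}, this proves \eqref{aim}.

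\subsection{End of the proof of Proposition \ref{energy}}

The weight $h^g$ is admissible: the ratio of two of its values is bounded if $|z-z'|\le h^{1/4}$, and is at most a power of $|z-z'|/L$ otherwise. Also $\nabla h^g\in S(h^g\log(1/h))$, with bounds depending on $g$. So $\mathcal E$ is invertible for small $h$. By $(C_1)$ and Lemma \ref{roots}, conjugation by $\mathcal E$ changes the symbol of $\mathcal H$ by terms in $S(\log(1/h))$ and in $S(\fm\,hL^{-1}\log(1/h))$. The latter can be included in $\mathcal G_0$ when $h$ is small.

Let $\chi_1$ be a cutoff at scale $\rho$ which is $0$ for $|z-z_0|\le\rho/2$ and $1$ for $|z-z_0|\ge0.9\rho$. By \eqref{aim} and $(C_3)$, $\re\op(\mathcal G_0)\le C\op(\fm\chi_1^2)$ for a large constant $C$. The operator $\op(\Lambda)$ is self-adjoint. Finally $\fm\ls h^{-1}$ and $g=g_\infty$ near the support of $\chi_1$, so $\|\mathcal E^*\op(\fm\chi_1^2)\mathcal E\|\le C_gh^{2g_\infty-1}$. This proves \eqref{diss}. The argument applies unchanged to $\mathcal H^*$. \qed

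\section{A priori estimate}

We return to the operator $P$ of order $m$, and extend its coefficients to $\R^n$ with bounded derivatives. Write $Pu=f$ as a differential system $\pa_tU=\mathbf AU+F$ for $U=(D_t^ju)_{j<m}$. We allow an arbitrary vector $F$. Let $U_h=(h^jU_j)$, and define $F_h$ and $\mathbf A_h$ accordingly. For $\chi$ compactly supported in $\{\xi\ne0\}$ and every $s$,
$$\|\op(\chi)U_h\|\le Ch^{m-1+s}\|U\|_s .$$
Put
$$\mathcal M(t)=\|U(0)\|_s+\int_0^t\|F\|_s\,dt'+\Bigl(\int_0^t\|U\|_{s-\ell}^2\,dt'\Bigr)^{1/2}.$$
The system gives directly $\|U(t)\|_{s-\ell-1}\le C\mathcal M(t)$. This controls low frequencies and all remainders which are $O(h^\infty)$.

Fix $\ell'\in(\ell_0,\ell)$ and a point $z_0$ as in Section 2. Let $J(t)$ be the matrix operator which expresses the functions $(hD_t)^j\mathcal U_i^*Q_iu$, $j<m_i$, in terms of $U_h$. We cut it off outside a fixed neighbourhood of $z_0$. The polynomials $(\tau-\lambda^i)^jq^i$ form a basis of the polynomials of degree less than $m$. So $J$ is bounded and microlocally invertible near $z_0$.

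Let $\mathcal A$ and $\mathcal N$ be the direct sums of the operators of Proposition \ref{energy} for the different roots, with a common small $\rho$. The factorizations $h^mP=P_iQ_i$ mean that $\pa_tJ+J\mathbf A_h=\mathcal AJ$ modulo $O(h^\infty)$, microlocally in $|z-z_0|<\rho$.

Take $\chi\in C_0^\infty(\{|z-z_0|<\rho\})$ with $\chi=1$ for $|z-z_0|\le2\rho/3$. Take $g$ with $g=0$ for $|z-z_0|\le\rho/4$ and $g_\infty=\ell+1$. Then $V=\mathcal N\op(\chi)JU_h$ satisfies, modulo $O(h^\infty)$,
$$\pa_tV=\mathcal HV+\mathcal N\op(\chi)JF_h+\mathcal N[\op(\chi),\mathcal A]JU_h .$$
The commutator is bounded, and it is microsupported where $g=g_\infty$. Hence
$$\|\mathcal E\mathcal N[\op(\chi),\mathcal A]\|\le Ch^{\ell+1-\ell'}.$$
Also $\|V\|\le Ch^{m-1+s-\ell-\ell'}\|U\|_{s-\ell}$. So \eqref{diss} and Gronwall's inequality give, for $t\le T\le\rho^2$,
$$\|\mathcal EV(t)\|\le Ch^{m-1+s-\ell'-C_gT}\mathcal M(t).$$
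Now $\mathcal E$ is microlocally the identity for $|z-z_0|<\rho/4$, and $\|\mathcal N^{-1}\|\le C$. So the same bound holds for $\|\op(\chi_0)U_h(t)\|$ whenever $\chi_0\in C_0^\infty(\{|z-z_0|<\rho/8\})$.

Finitely many such balls cover $\{x_0\}\times\{\frac12\le|\xi|\le2\}$. They also cover $\overline{\mathcal O}\times\{\frac12\le|\xi|\le2\}$ for a small neighbourhood $\mathcal O$ of $x_0$. Choose $T$ so that $\ell'+C_gT<\ell$ for all of them. Neither $\mathcal O$ nor $T$ depends on $s$. If $U$ is supported in $\mathcal O$, we sum over dyadic values of $h$ and obtain $\|U(t)\|_{s-\ell}\le C\mathcal M(t)$. Gronwall's inequality removes the last term of $\mathcal M$. This proves \eqref{est}.

For $(ii)$ consider the adjoint system $-\pa_tU^*=\mathbf A^*U^*+F^*$ with $U^*(T)=0$. The operators $(J^{-1})^*$ and $(\mathcal N^{-1})^*$ reduce it microlocally to $-\pa_tV=\mathcal H^*V+\cdots$. The product of the norms of $\mathcal N^*$ and of its inverse is again $O(h^{-\ell'})$. Let $\|\cdot\|_s'$ be the norm dual to $\|\cdot\|_s$. The argument above, run backward in time, gives
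$$\sup_t\|U^*(t)\|'_s\le C\int_0^T\|F^*\|'_{s-\ell}\,dt$$
for smooth $U^*$ supported in $\mathcal O$.

Let $U^0=(u_j)$ and let $F$ correspond to $f$. The functional
$$F^*\mapsto\langle U^0,U^*(0)\rangle+\int_0^T\langle F,U^*\rangle\,dt$$
is then bounded for the norm on the right. By the Hahn--Banach theorem it is represented by some $U$ with $\|U\|_{s-\ell}\in L^\infty(0,T)$. This $U$ solves the system in $(0,T)\times\mathcal O$ with data $U^0$, and its first component is the required solution. Theorem \ref{main} is proved. \qed

\section{Appendix: optimality}

We prove Theorem \ref{opt}. Put $\nu=\kappa+\frac12$ and consider
\begin{align*}
P_1&=D_t(D_t+D_{x_1}-tD_{x_2})-i\nu D_{x_2}&&(n=2),\\
P_2&=D_t(D_t^2-tD_x^2)-i\nu D_x^2&&(n=1),\\
P_3&=D_t\bigl((D_t+D_{x_1})^2-t|D_x|^2\bigr)-i\nu|D_x|^2&&(n=2).
\end{align*}
Write $P_j=D_t\mathcal L_j-i\nu e_j$, where $e_j$ is the coefficient of $-t$ in $\mathcal L_j$. Then $\ps=-i\kappa e_j(\xi)$, and $\mu=|e_j(\xi)|$ at the critical points on $t=0$.

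These points are given by $\tau=\xi_1=0$ for $P_1$ and $P_3$, and by $\tau=0$ for $P_2$. They are double for $P_1$ and triple for $P_2$ and $P_3$. The symbol of $P_2$ has the form \eqref{bbp}. Condition $(E)$ fails for $P_3$, since two roots meet when $t|\xi|^2=\xi_1^2$. The other multiple roots of $P_3$ on $t=0$ are double and not critical. So $\ell_0$ takes the three values in the definition of $\ell(\zeta)$.

Suppose that \eqref{est} holds for one of these operators. By Theorem \ref{main}$(ii)$ and Holmgren's theorem, solutions exist and supports propagate with finite speed. The coefficients do not depend on $x$. So, after decreasing $T$, a partition of unity by translates applied to the right hand side extends \eqref{est} to solutions on $\R^n$ with zero data. Letting the Fourier transform in $x$ concentrate at a point $\xi$, we get
\begin{equation}\label{ode}
|\xi|^{m-1-\ell}\sup_{[0,T]}|u|\le C\int_0^T|P_j(t,D_t,\xi)u|\,dt,\qquad|\xi|\ge1,
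\end{equation}
for all smooth $u(t)$ vanishing near $t=0$. Below $R\to\infty$, and $\chi$ is a smooth function with $\chi(s)=0$ for $s\le\frac12$ and $\chi(s)=1$ for $s\ge1$.

\subsection{The constant lower bounds}

Let $0\ne\varphi\in C_0^\infty(0,1)$. For $P_1$ take $\xi=(0,R)$ and $u=\varphi(R^{1/2}t)$. Then \eqref{ode} gives $\ell\ge\frac12$. For $P_2$ and $P_3$ take $\xi=R$ and $\xi=(0,R)$ respectively, and $u=\varphi(R^{2/3}t)$. This gives $\ell\ge\frac23$. It remains to treat $P_2$, and $P_1$, $P_3$ for $\nu>1$.

\subsection{The operator $P_2$}

For $\xi=R$ and $s=R^{2/3}t$, the equation $P_2y=0$ reads
$$y'''+sy'+(1-\nu)y=0.$$
By the classical theory of irregular singular points, it has solutions asymptotic to $s^{\nu-1}$ and to $s^{-\nu/2-1/4}\exp(\pm\frac{2i}3s^{3/2})$ as $s\to+\infty$. For $u=\chi(s)y(s)$ the right hand side of \eqref{ode} is $O(R^{4/3})$. Evaluating $u$ at $t=T$, we find
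$$\ell\ge\tfrac23+\tfrac23\max\bigl(\nu-1,-\tfrac\nu2-\tfrac14\bigr)=\tfrac13+\tfrac23\max\bigl(\kappa,-\tfrac\kappa2\bigr).$$

\subsection{The operators $P_1$ and $P_3$}

Let $I^\nu$ be the Riemann--Liouville integral, that is, convolution with $t_+^{\nu-1}/\Gamma(\nu)$. From $tI^\nu=I^\nu t+\nu I^{\nu+1}$ we obtain
\begin{equation}\label{rl}
P_jI^\nu v=-iI^{\nu-1}\mathcal L_jv
\end{equation}
for $v$ vanishing near $t=0$. We use \eqref{ode} with $u=I^\nu v$. Fix $\beta>0$ with $\beta<\min(T,1)$.

For $P_1$ take $\xi=(\beta R,R)$ and
$$v=\chi(2t/\beta)\,e^{iR(t^2/2-\beta t)}.$$
Then $\mathcal L_1v$ has a bounded amplitude and is supported in $t\le\beta/2$, where the phase is not stationary. So $I^{\nu-1}\mathcal L_1v=O(R^{1-\nu})$, this being the size of the endpoint contribution. In the integral defining $u(T)$ the stationary point $t=\beta$ contributes a term of exact order $R^{-1/2}$, and the endpoint contributes $O(R^{-\nu})$. Thus \eqref{ode} and \eqref{rl} give $\ell\ge\nu-\frac12=\kappa$.

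For $P_3$ take $|\xi|=R$, $\xi_1=\beta R$ and
$$v=e^{-i\beta Rt}\chi(s)\operatorname{Ai}(-s),\qquad s=R^{2/3}t .$$
Then $\mathcal L_3v=R^{4/3}e^{-i\beta R^{1/3}s}\varphi_1(s)$ with $\varphi_1\in C_0^\infty(0,2)$. Integration by parts shows that $I^{\nu-1}\mathcal L_3v$ is $O(R^{4/3+1-\nu})$ for $s\le3$, and $O(R^{-\infty})$ for $s\ge3$. So the right hand side of \eqref{ode} is $O(R^{5/3-\nu})$.

Away from $t=0$, $v$ is a sum of two waves with amplitudes of order $R^{-1/6}$ and phases $R(\pm\frac23t^{3/2}-\beta t)$. The only stationary point is $t=\beta^2$, and it contributes a term of exact order $R^{-2/3}$ to $u(T)$. The endpoint $t=T$ contributes $O(R^{-1/6-\nu})$. A neighbourhood of $t=0$ contributes $O(R^{-\infty})$, because the $j$-th derivative of $\chi(s)\operatorname{Ai}(-s)$ in $t$ is $O((R^{2/3}+R\sqrt t)^j)$ and $\sqrt t$ is small compared with $\beta$ there. Hence $R^{4/3-\ell}\le CR^{5/3-\nu}$, that is,
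$$\ell\ge\nu-\tfrac13=\kappa+\tfrac16 .$$
This completes the proof of Theorem \ref{opt}. \qed

\end{document}
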